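\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{latexsym}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large \bf Merging planar percolation and long-range random graphs:
The critical curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
To bond percolation on $Z^2$ with parameter $p<1/2$ we add independent long-range edges of intensity $cD(u-v)$. For every non-increasing kernel $D$ we determine the critical value of $c$ up to absolute constants, uniformly in $D$ and $p$. The formula shows exactly when the mean-field value, the inverse of the expected cluster size, has the right order, and what replaces it otherwise. For every fixed even kernel we prove that the critical curve has a tangent at $p=1/2$, and we identify its slope. For site percolation on the triangular lattice and $D(x)\propto\|x\|^{-2-\alpha}$, the critical curve vanishes with exponent $\max\{1,(43-24\alpha)/18\}$.
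\end{abstract}

\section{Introduction.}

Let $\omega$ be bond percolation on $Z^2$ with parameter $p$. By a {\it kernel} we mean an even summable function $J:Z^2\setminus\{0\}\to[0,\infty)$. The graph $G(p,J)$ is obtained by adding to $\omega$, independently for each pair $\{u,v\}$, a Poisson number of long-range edges with mean $J(u-v)$. For a kernel $D$ of total mass one, put
\[
c^{cr}(p,D)=\inf\{c\ge0:\ G(p,cD)\mbox{ has an infinite component a.s.}\}.
\]
A kernel is {\it non-increasing} if it is a non-increasing function of the Euclidean length $\|x\|$.

Turova and Vallier \cite{TV} studied the case where the long-range edges ignore the geometry, forming a classical random graph on a large box. They proved, in every dimension, that the giant component appears at
\begin{equation}\label{mf}
c=1/\chi(p),
\end{equation}
where $\chi(p)$ is the expected size of a cluster of $\omega$ (see also \cite{NJZ}). In the networks which motivate such models, however, connections become rarer with distance. As $p\uparrow1/2$ the clusters outgrow any given kernel. A long-range edge which touches a large cluster is then unlikely to lead to a second one, and the branching process behind (\ref{mf}) no longer describes the graph. Our aim is to find the critical curve in the plane at all ranges.

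We need some notation from planar percolation. Write $|x|$ for the maximum norm (and $|A|$ for the size of a set $A$), $B(z,r)=\{y:|y-z|\le r\}$ and $B(r)=B(0,r)$. Let $A_1(r,R)$ be the event that the annulus $\{r\le|y|\le R\}$ is crossed by an open path. Let $A_4(r,R)$ be the four-arm event: the annulus is crossed by two open paths which are not connected within it. Set $\pi_j(R)=\PP_{1/2}\{A_j(1,R)\}$, with $\pi_j(R)=1$ for $R\le1$. The correlation length $L=L(p)$ is the first $n\geq 1$ for which the crossing probability of $B(n)$ lies outside $[\varepsilon_0,1-\varepsilon_0]$, where $\varepsilon_0$ is small and fixed. Kesten \cite{K} proved that
\begin{equation}\label{kes}
|p-1/2|\,L^2\pi_4(L)\asymp1,\qquad \chi(p)\asymp L^2\pi_1(L)^2\quad(\mbox{the latter for }p<1/2).
\end{equation}
Here $\asymp$ and $\lesssim$ denote bounds up to absolute constants. Define
\begin{equation}\label{lam}
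h(r)=\frac{\pi_1(r)^2}{\pi_4(r)},\qquad
\lambda_\ell(J)=\ell^2\pi_4(\ell)\sum_xJ(x)\,h(|x|\wedge\ell).
\end{equation}

\begin{theo}\label{T1}
There is an absolute constant $C$ such that the following holds for all $0\le p<1/2$ and all kernels $J$, with $L=L(p)$.

\medskip\noindent
i) If $\lambda_L(J)\le1/C$, then the component of the origin in $G(p,J)$ has finite expected size.

\medskip\noindent
ii) If $J$ is non-increasing and $\lambda_L(J)\ge C$, then $G(p,J)$ has an infinite component a.s.

\medskip\noindent
Hence, uniformly in $p<1/2$ and in non-increasing $D$,
\begin{equation}\label{main}
c^{cr}(p,D)\asymp\frac{1/2-p}{\sum_xD(x)\,h\big(|x|\wedge L(p)\big)}.
\end{equation}
\end{theo}

Thus an edge of length $r$ is worth $h(r\wedge L)$ nearest-neighbour edges, and the contributions of all lengths add up. By (\ref{kes}) we have $\chi(p)\asymp h(L)/(1/2-p)$, and we shall see that $h(r)/h(L)$ is small when $r/L$ is small. So along any sequence of non-increasing kernels and values of $p$, formula (\ref{mf}) has the right order if and only if $\sum_{|x|\ge\delta L}D(x)\ge\delta$ for some fixed $\delta>0$.

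For edges much shorter than $L$ the rate of exchange is exact. Let $E_x(s)$ be the event that, in the restriction of $\omega$ to $B(s)$, both $0$ and $x$ are connected to $\partial B(s)$ but not to each other. Put ${\bf e}=(1,0)$.

\begin{theo}\label{T2}
For every $x\neq0$ the limit
\[
\psi(x)=\lim_{s\to\infty}\frac{\PP_{1/2}\{E_x(s)\}}{\PP_{1/2}\{E_{\bf e}(s)\}}
\]
exists, and $\psi(x)\asymp h(|x|)$. For every kernel $D$ of total mass one,
\begin{equation}\label{slope}
\lim_{p\uparrow1/2}\frac{c^{cr}(p,D)}{1/2-p}=\frac{8}{\sum_xD(x)\psi(x)},
\end{equation}
where the right side is $0$ if the sum diverges.
\end{theo}

Theorem \ref{T2} assumes no monotonicity and no lattice symmetry of $D$ beyond evenness. It says that the critical surface of these non-planar models has a derivative at the planar critical point in each direction, and that this derivative is linear in the kernel.

\begin{rem}
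If $D(\pm{\bf e})=1/2$, then (\ref{slope}) agrees with the critical line $p_h+p_v=1$ of anisotropic percolation. If $D(\pm(1,1))=1/2$, comparison with the critical surface of bond percolation on the triangular lattice (\cite{G}, Section 11.9) gives $\psi(1,1)=3/2$.
\end{rem}

For site percolation on the triangular lattice one knows that $\pi_1(r)=r^{-5/48+o(1)}$ and $\pi_4(r)=r^{-5/4+o(1)}$ \cite{LSW,SW}, so that $h(r)=r^{25/24+o(1)}$. In that model we let kernels live on the non-adjacent pairs, and a long-range edge may be used only if both its ends are open.

\begin{cor}\label{C1}
Theorem \ref{T1} holds for site percolation on the triangular lattice when $p_0\le p<1/2$, where $p_0<1/2$ is an absolute constant. In that model, for $D(x)\propto\|x\|^{-2-\alpha}$ and $p\uparrow1/2$,
\[
c^{cr}(p,D)=(1/2-p)^{(43-24\alpha)/18+o(1)}\qquad\mbox{if }0<\alpha\le25/24,
\]
while $c^{cr}(p,D)$ is of order $1/2-p$ if $\alpha>25/24$.
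\end{cor}

As $\alpha\downarrow0$ we recover the exponent $43/18$ of (\ref{mf}). The same exponents follow on $Z^2$ if its arm exponents have the same values. Theorems \ref{T1} and \ref{T2} do not depend on this.

Let us compare these results with earlier work. For a fixed kernel of finite range, the method of Aizenman and Grimmett \cite{AG} shows that $c^{cr}$ is of order $1/2-p$. Its constants deteriorate with the range, and it gives no limit. At the other extreme, Penrose \cite{P} proved that the mean-field threshold is approached when $p=0$ and the kernel is spread out. The exponent in Corollary \ref{C1} is the one suggested by crossover scaling and Sak's criterion \cite{S}. That criterion predicts that long-range edges change the universality class exactly when $\alpha<43/24$ (see \cite{H} for a rigorous bound). Notice that for $25/24<\alpha<43/24$ the curve nevertheless has a finite non-zero slope. We prove nothing about the behaviour on the curve itself, for which see \cite{ARPS}. The closest work in spirit is that of van den Berg and Nolin \cite{BN}, who prove stability of near-critical percolation under removal of holes with heavy-tailed radii. Their model stays planar, and ours does not.

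Following \cite{TV}, we treat the clusters of $\omega$ as macro-vertices. All our arm estimates then concern the planar configuration $\omega$, and no crossing theory for $G(p,J)$ is needed. The main step is Lemma \ref{Larm}, which bounds the probability that a given set of edges, of arbitrary lengths and positions, links distinct macro-vertices. The bound is a product in which each edge counts as $h$ nearest-neighbour edges. It uses systems of disjoint annuli, as do the papers of Garban, Pete and Schramm \cite{GPS1,GPS3}. Theorem \ref{T2} also uses a four-arm coupling and a second moment argument modelled on \cite{GPS2} (see also \cite{DS}). Edges longer than $L$ are handled by comparison with a hierarchical graph, an idea used in \cite{H}, and by the tree-graph bounds of \cite{AN}.

\section{Proof}

\subsection{Near-critical percolation.}

The word {\it cluster} always refers to $\omega$, and {\it component} to $G(p,J)$. Distances and diameters are in the maximum norm, and radii are rounded down. The letter $C$ denotes absolute constants. We use the FKG, BK and Reimer inequalities, relations (\ref{kes}), and the following facts from \cite{K,N,DM} (for (P5) see \cite{BCKS}). They hold for $1/4\le p\le3/4$ and $1\le r\le R\le L(p)$.

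\begin{itemize}
\item[(P1)] The RSW bounds hold for open and for dual-open crossings, at scales up to any fixed multiple of $L(p)$.
\item[(P2)] $\PP_p\{A_j(r,R)\}\asymp\pi_j(R)/\pi_j(r)$ for $j=1,4$, and $\PP_p\{E_{\bf e}(R)\}\asymp\pi_4(R)$.
\item[(P3)] For some $0<\eta<1$,
\[
\Big(\frac rR\Big)^{2-\eta}\lesssim\frac{\pi_4(R)}{\pi_4(r)}\lesssim\Big(\frac{\pi_1(R)}{\pi_1(r)}\Big)^4,
\qquad \frac{\pi_1(R)}{\pi_1(r)}\lesssim\Big(\frac rR\Big)^\eta .
\]
(The middle inequality follows from FKG, BK and duality.)
\item[(P4)] If $p<1/2$, a square of side $n\ge L$ contains an open path of diameter at least $d$ with probability at most $C(n/L)^2e^{-d/(CL)}$. If $p>1/2$, the same holds for dual-open paths.
\item[(P5)] With probability at least $1/C$, a square of side $R$ contains an open connected set of at least $R^2\pi_1(R)/C$ vertices.
\end{itemize}

From (P3) we get, for $r\le R$ and every kernel $J$,
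\begin{equation}\label{mono}
h(r)\lesssim(r/R)^{2\eta}h(R),\qquad \lambda_r(J)\lesssim(r/R)^\eta\lambda_R(J).
\end{equation}
We also get, for finite sets $\Lambda,S\subset Z^2$ and $\rho,\ell\ge1$,
\begin{align}
\sum_{z\in\Lambda}\pi_4(\dist(z,S)\wedge\ell)&\lesssim\ell^2\pi_4(\ell)\,\big(|\Lambda|\ell^{-2}+|S|\big),\label{sum1}\\
\sum_{z:\ \dist(z,S)\le\rho}\pi_4(\dist(z,S)\wedge\ell)&\lesssim|S|\,\rho^2\pi_4(\rho\wedge\ell).\label{sum2}
\end{align}
Unless stated otherwise, $1/4\le p<1/2$ and $L=L(p)$.

\subsection{Chains of macro-vertices.}\label{Schain}

Fix a scale $1\le\ell\le L$. A cluster is {\it large} (or $\ell$-large) if its diameter exceeds $2\ell$, and {\it small} otherwise. A {\it chain} is a sequence $K_0,e_1,K_1,\dots,e_m,K_m$ with $m\ge0$, where the $K_i$ are distinct clusters and $e_i$ is a pair of vertices, called an edge, with one end in $K_{i-1}$ and the other in $K_i$.

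A {\it marking} is a finite list of edges, repetitions allowed, possibly together with two {\it terminals} $0$ and $x$. The {\it marked points} are the terminals and the ends of the edges, counted with multiplicity. An annulus $\{r\le|y-z|\le R\}$ with $1\le r<R\le\ell$ is {\it free} if its centre $z$ is marked and it contains no marked point. Its {\it hole} is $\{|y-z|<r\}$. A marked point in the hole is {\it loose} if it is a terminal, or an end of an edge whose other end is not in the hole.

We say that $\omega$ is {\it compatible} with the marking if $A_4$ occurs in every free annulus with no loose point, and $A_1$ occurs in every free annulus with exactly one loose point. This event depends only on $\omega$ within distance $\ell$ of the marked points.

\begin{lem}\label{Lcomp}
Consider finitely many chains. Suppose that each terminal, if there are terminals, is assigned to one end of one chain and lies in the corresponding cluster. Suppose that every end to which no terminal is assigned is a large cluster, and that no end receives two terminals. Then $\omega$ is compatible with the marking formed by the terminals and all the edges of the chains.
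\end{lem}

\pf Take a free annulus. A cluster which meets the hole and does not cross the annulus is small, and all its marked points lie in the hole.

Suppose that there is no loose point. Then some edge of some chain has both ends in the hole. Follow the chain forward from this edge. If the next cluster does not cross the annulus, it is small and contains no terminal, so the chain continues. The next edge has one end in the hole, and hence both. Eventually we meet a cluster which crosses the annulus. Going backward we meet another one. They are distinct, so $A_4$ occurs.

If there is exactly one loose point, start in its cluster and follow its chain away from it. The same argument gives a crossing cluster. \epf

The lemma applies equally to the clusters of $\omega$ restricted to a box which contains all the free annuli.

\begin{lem}\label{Larm}
List the edges of a marking so that their lengths satisfy $|e_1|\ge\dots\ge|e_m|$. Let $\Delta_i$ be the distance from the ends of $e_i$ to the set formed by the terminals and the ends of $e_1,\dots,e_{i-1}$ (infinite if this set is empty). Then
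\begin{equation}\label{arm}
\PP_p\{\omega\mbox{ is compatible}\}\le C^{m+1}\,T\prod_{i=1}^mh(|e_i|\wedge\ell)\,\pi_4(\Delta_i\wedge\ell),
\end{equation}
where $T=\pi_1(|x|\wedge\ell)^2$ if there are terminals, and $T=1$ otherwise.
\end{lem}

\pf Write $e_i=\{a_i,b_i\}$. List the marked points as $z_1,\dots,z_n$ in the order $0,x,a_1,b_1,a_2,b_2,\dots$, and let $d_j=\ell\wedge\min_{i<j}|z_j-z_i|$. For $k\ge0$ consider the shell $S_{j,k}=\{2^k\le|y-z_j|\le2^{k+1}\}$. Call it {\it available} if $2^{k+5}<d_j$. Call it {\it clean} if, in addition, no marked point $z$ has $2^{k-3}\le|z-z_j|\le2^{k+3}$.

Clean shells with different centres are disjoint. Indeed, let $S_{j,k}$ and $S_{j',k'}$ be clean, with $j\ne j'$ and $k\le k'$. Availability gives $|z_j-z_{j'}|>2^{k+5}$. By cleanness this distance is either above $2^{k'+3}$ or below $2^{k'-3}$. In the first case the shells are far apart, and in the second $S_{j,k}$ lies in the hole of $S_{j',k'}$.

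Next, at most $512n$ available shells are not clean. Let $S_{j,k}$ be such a shell, and put $U=\{2^{k-4}\le|y-z_j|\le2^{k+4}\}$. All marked points in $U$ come later than $z_j$. Start at a point which violates cleanness, and repeatedly step to a nearest earlier point. This walk must leave $U$. A step from $z_i\in U$ has length $d_i\le2^{k+4}$, so
\[
\sum_{i:\ z_i\in U}2^{4-k}d_i\ge1 .
\]
For given $i$ and $k$, at most one available shell has $z_i\in U$. Moreover, the sum of $2^{4-k}d_i$ over all $k$ with $2^{k+4}\ge d_i$ is at most $512$. This proves the claim.

For each $j$, group the clean shells into maximal runs of consecutive $k$. There are at most $513n$ runs. They form disjoint free annuli, and all shells of a run have the same loose points. Put $u_t(k)=\pi_t(2^{k+1})/\pi_t(2^k)\in[1/C,1]$ for $t=1,4$. By independence and (P2),
\begin{equation}\label{shell}
\PP_p\{\omega\mbox{ is compatible}\}\le C^n\prod_{\substack{S_{j,k}\ {\rm clean}\\ {\rm no\ loose\ point}}}u_4(k)\prod_{\substack{S_{j,k}\ {\rm clean}\\ {\rm one\ loose\ point}}}u_1(k).
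\end{equation}
Put $r_i=|e_i|\wedge\ell$ and $\rho_i=\Delta_i\wedge\ell$. We use only the following available shells.

(a) Shells around $a_i$ with $r_i<2^k$ and $2^{k+5}<\rho_i$. The hole contains only ends of edges $e_{i'}$ with $i'\ge i$, and these edges are shorter than $2^k$. So a clean shell of this kind has no loose point.

(b) Shells around $a_i$ and around $b_i$ with $2^{k+5}<r_i\wedge\rho_i$, and all available shells around the terminals. The centre of such a shell is loose.

A clean shell of kind (b) is missing from (\ref{shell}) only if its hole contains a second loose point $z$. If $z$ is an end of $e_i$, then the centre precedes both ends of $e_i$ in the list, and $\rho_i<2^k<r_i$. If $z$ is the terminal $x$, then $|x|<2^k<\ell$. For each $k$, a given $z$ lies in the hole of at most one available shell. So the missing shells cost at most a factor $C(\pi_1(\rho_i)/\pi_1(r_i))^2$ for each $i$ with $\rho_i<r_i$, and a factor $C\pi_1(|x|\wedge\ell)/\pi_1(\ell)$ for the terminal $x$. The shells which are not clean cost $C^n$ in total.

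Now collect the factors, up to constants. The terminals contribute $T$. An edge with $r_i\le\rho_i$ contributes $\pi_1(r_i)^2\pi_4(\rho_i)/\pi_4(r_i)=h(r_i)\pi_4(\rho_i)$. An edge with $\rho_i<r_i$ contributes
\[
\pi_1(\rho_i)^2\,\frac{\pi_1(\rho_i)^2}{\pi_1(r_i)^2}
=\pi_1(r_i)^2\Big(\frac{\pi_1(\rho_i)}{\pi_1(r_i)}\Big)^4\lesssim h(r_i)\pi_4(\rho_i)
\]
by the middle inequality in (P3). \epf

Bounds of the form (\ref{arm}) can be summed one edge at a time.

\begin{lem}\label{Lsum}
Fix the terminals (if any), a finite set $\Lambda$ and $N\ge0$. Let $\Phi(F)\ge0$ be defined for sets $F$ of edges with ends in $\Lambda$. Suppose that $\Phi(F)\le\prod_if(y_i,\Delta_i)$ for every listing $e_i=\{z_i,z_i+y_i\}$ of $F$ by non-increasing length, where $f\ge0$ satisfies
\[
\sum_{z\in\Lambda}f(y,\dist(z,S))\le g(y)(N+i)\qquad\mbox{whenever }i\geq1,\ |S|\le4i .
\]
If $\gamma=\sum_yg(y)\le1/2$, then $\sum_F\Phi(F)\le2^{N+1}$. The same holds for edges of two types, with $\gamma$ summed over the types.
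\end{lem}

\pf The sum over sets of size $m$ is at most $1/m!$ times the sum over all tuples $(y_i,z_i)_{i\le m}$. Fix the vectors $y_i$ and sort them by length. If $S_i$ is the set of marked points preceding $e_i$, then $\Delta_i=\dist(z_i,S_i\cup(S_i-y_i))$ and $|S_i|\le2i$. Sum over the positions $z_i$ from the last to the first, and then over the vectors. This gives $\gamma^m(N+1)\cdots(N+m)/m!$, and the sum over $m$ equals $(1-\gamma)^{-N-1}$. \epf

\subsection{Proof of Theorem \ref{T1} in the subcritical case.}\label{Ssub}

Partition $Z^2$ into squares of side $R\geq\ell$, called {\it blocks}. For a block $Q$ let $Q^j$ be the set of vertices within distance $jR$ of $Q$. Consider the large clusters of $\omega$ restricted to $Q^{j+1}$. Group two of them together if they are connected by open edges of $Q^{j+1}$ and $J$-edges with both ends in $Q^j$. We call the resulting unions of large clusters the {\it $J$-classes of $Q^j$}. A block $Q$ is {\it bad for $J$} if some $J$-class of $Q^2$ has diameter at least $R/2$.

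The next criterion serves both theorems.

\begin{prop}\label{Psub}
There are absolute constants $\varepsilon_1>0$ and $C_1$ with the following property. Let $\ell\le L\le R$ and $k\ge1$ be integers with $12k\ell\le R$, and put $t=(R/\ell)^2$. Let $J'$ be a kernel supported on $|x|\le\ell$, and let $J''$ be any kernel. Suppose that
\[
\PP\{Q\mbox{ is bad for }J'\}\le\varepsilon_1,\qquad
C_1\big(k^2t^{1/k}\lambda_\ell(J')+t^{2k+1}\lambda_\ell(J'')\big)\le1 .
\]
Then the component of the origin in $G(p,J'+J'')$ has finite expected size.
\end{prop}

\pf We sample the $J'$-edges and the $J''$-edges independently. Assume first that $J''$ vanishes for $|x|>L$.

Suppose that $0$ is connected to $x$. Choose a chain of present edges from the cluster of $0$ to that of $x$, and a path from $0$ to $x$ which follows it. Cut the chain at its large clusters into {\it segments}. The first segment leads from $0$ to the first large cluster, and the last one from the last large cluster to $x$. These two may have no edges, and they coincide if there is no large cluster. Call a segment {\it ordinary} if it is neither first nor last and consists of at most $k$ edges, all of type $J'$. Let $F$ be the set of edges in the other segments. By Lemma \ref{Lcomp}, $\omega$ is compatible with the marking given by $0$, $x$ and $F$.

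{\it Step 1: blocks.} Let $\Gamma$ be the set of blocks visited by the path, and $n=|\Gamma|$. It is connected if diagonal neighbours are allowed, so for given $n$ there are at most $25^n$ choices of $\Gamma$. Call $Q\in\Gamma$ {\it quiet} if $Q^4$ contains no marked point.

Every quiet block is bad for $J'$. Indeed, take a vertex $v\in Q$ of the path, and follow the path until it first reaches distance at least $R$ from $v$. This piece uses no edge of $F$. Every small cluster it visits belongs to an ordinary segment, since small clusters of other segments contain marked points. The passage through an ordinary segment has diameter at most $3k\ell\le R/4$. Hence we can extend the piece at both ends to vertices of large clusters, which are at least $R/2$ apart, while staying in $Q^2$. Their clusters remain large after restriction to $Q^3$.

At most $162(|F|+1)$ blocks are not quiet. Among the quiet ones, at least one in $49$ can be chosen with disjoint sets $Q^3$. Their badness is independent of compatibility and of the presence of $F$. Take $\varepsilon_1=100^{-49}$. Then, for given $\Gamma$, $x$ and $F$, all quiet blocks are bad with probability at most $100^{-n}C^{|F|+1}$.

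{\it Step 2: edges.} List $F$ in any way by non-increasing length. Call a $J'$-edge $e_i$ {\it near} if $\Delta_i\le9k\ell$, and {\it far} otherwise. Let $m_{\rm near}$, $m_{\rm far}$ and $m''$ count the near edges, the far edges and the $J''$-edges. We claim that
\begin{equation}\label{count}
m_{\rm far}\le m_{\rm near}/k+2k(m''+1).
\end{equation}
Deleting the $J''$-edges breaks the non-ordinary segments into strings of consecutive $J'$-edges. A string of at most $k$ edges adjoins a $J''$-edge or is the first or last segment, so there are at most $2m''+2$ such strings. A longer string splits into groups of between $k+1$ and $2k+1$ consecutive edges. Each group has diameter at most $9k\ell$, and so contains at most one far edge. This proves (\ref{count}).

{\it Step 3: summation.} Fix $\Gamma$ and $x$, and let $\Lambda$ be the union of the blocks of $\Gamma$, so that $|\Lambda|\ell^{-2}=tn$. We sum over the sets $F$ which satisfy (\ref{count}) in every listing. Multiply (\ref{arm}) by the intensities of the edges, by the factor $C^{|F|+1}$ from Step 1, and by
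\[
t^{2k}\,t^{-m_{\rm far}+m_{\rm near}/k+2km''}\ge1 .
\]
The result is at most $CTt^{2k}\prod_if(y_i,\Delta_i)$, where for the two types of edges
\begin{align*}
f(y,\Delta)&=CJ'(y)\,h(|y|\wedge\ell)\,\pi_4(\Delta\wedge\ell)\,\big(t^{-1}+t^{1/k}{\bf 1}\{\Delta\le9k\ell\}\big),\\
f(y,\Delta)&=CJ''(y)\,h(|y|\wedge\ell)\,\pi_4(\Delta\wedge\ell)\,t^{2k}.
\end{align*}
By (\ref{sum1}) and (\ref{sum2}), Lemma \ref{Lsum} applies with $N=n$ and
\[
\gamma\lesssim k^2t^{1/k}\lambda_\ell(J')+t^{2k+1}\lambda_\ell(J''),
\]
so that $\gamma\le1/2$ if $C_1$ is large. By (P3), $\sum_{x\in\Lambda}\pi_1(|x|\wedge\ell)^2\lesssim tn\,\ell^2\pi_1(\ell)^2$. Thus the expected size $\chi^*$ of the component of $0$ satisfies
\[
\chi^*\lesssim t^{2k+1}\ell^2\pi_1(\ell)^2\sum_nn\,25^n\,100^{-n}\,2^{n+1}\lesssim t^{2k+1}\ell^2\pi_1(\ell)^2 .
\]

Finally, restore the $J''$-edges longer than $L$. Their total intensity $M$ at a vertex is at most $\lambda_\ell(J'')/(\ell^2\pi_1(\ell)^2)$, so $M\chi^*<1$ if $C_1$ is large. By the BK inequality the expected size is now at most $\chi^*\sum_{j\ge0}(M\chi^*)^j<\infty$. \epf

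To prove part $i)$ of Theorem \ref{T1}, take $J'=0$, $J''=J$, $\ell=L$, $k=1$ and $R=AL$. By (P4), the first condition of Proposition \ref{Psub} holds for a large absolute constant $A$. The second holds if $\lambda_L(J)$ is small enough. For $p<1/4$ we have $\lambda_{L(p)}(J)\asymp\lambda_{L(1/4)}(J)$, and the statement follows by monotonicity in $p$. \epf

\subsection{Two clusters seen from a distance.}\label{Smix}

In this section $p=1/2$ is allowed. Put $q_p(x,s)=\PP_p\{E_x(s)\}$. On $E_x(s)$, let $\Pi_s$ be the partition of $\partial B(s)$ induced by the open paths in $B(s)$, together with the unordered pair of parts connected to $0$ and $x$. Let $\mu_{x,s}$ be the law of $\Pi_s$ given $E_x(s)$. We need the four-arm coupling of \cite{GPS2} in the following form, which is uniform in $x$ and $p$.

\begin{lem}\label{Lmix}
There is an absolute constant $M_0$ such that
\begin{equation}\label{q}
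q_p(x,s)\asymp h(|x|)\,\pi_4(s)\qquad\mbox{for }M_0|x|\le s\le L .
\end{equation}
For each $\delta>0$ there is $M_\delta$ such that, whenever $M_\delta\max(|x|,|y|)\le s\le s'\le L$,
\begin{equation}\label{mix}
\|\mu_{x,s}-\mu_{y,s}\|_{TV}\le\delta,\qquad
\left|\frac{q_p(x,s')\,q_p(y,s)}{q_p(x,s)\,q_p(y,s')}-1\right|\le\delta .
\end{equation}
\end{lem}

\pf We use the flower domains of \cite{DM}. In the annulus with radii $r$ and $Mr$, explore all interfaces between open and dual-open clusters which start on the inner boundary. Suppose that exactly four of them reach the outer boundary. Then the unbounded unexplored region is bordered by four paths in the annulus, the {\it petals}, which are alternately open and dual-open and meet at four points of the outer boundary. We call this the {\it outward flower}. It is {\it good} if the four points are at least $\theta r$ apart. If the number of crossing interfaces is not four, the flower is not good. The {\it inward flower} is defined by exploring from the outer boundary. In both cases we reveal all edges of the annulus on the explored side. The other side carries independent percolation, and an open path can change sides only through an open petal.

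Given $\varepsilon>0$, we can choose $M$, then $\theta$, then $r_0$, such that for $r\ge r_0$ and $Mr\le L$ either flower satisfies
\begin{equation}\label{tight}
\PP_p\{A_4(r,Mr),\ \mbox{the flower is not good}\}\le\varepsilon\,\PP_p\{A_4(r,Mr)\}.
\end{equation}
Indeed, more than four crossing interfaces give a fifth disjoint arm, which costs a factor $CM^{-\eta}$ by Reimer's inequality. Also, the probability that two crossing interfaces end within $\theta r$ of each other tends to $0$ with $\theta$, by the standard separation estimate \cite{K,N}.

The upper bound in (\ref{q}) holds for $s\ge4|x|$, by independence of the arms from $0$ and from $x$ to distance $|x|/3$ and of $A_4(2|x|,s)$. For the lower bound, let $\mathcal G$ be the inward flower of the annulus $(r,Mr)$, where $Mr\le s$. If it is good, let $H(\mathcal G)$ be the conditional probability that, without using the inside of the flower, its two open petals are connected to $\partial B(s)$ but not to each other in $B(s)$. For small $\varepsilon$, (P2) and (\ref{tight}) give
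\[
\tfrac12\,q_p({\bf e},s)\le\PP_p\{E_{\bf e}(s),\ \mathcal G\mbox{ good}\}\le q_p({\bf e},r-1)\,\EE[H(\mathcal G);\mathcal G\mbox{ good}].
\]
Therefore
\begin{equation}\label{H}
\EE[H(\mathcal G);\mathcal G\mbox{ good}]\gtrsim\pi_4(s)/\pi_4(r).
\end{equation}
Fix such an $\varepsilon$ and take $r=\max(r_0,4|x|)$. Inside a good flower, choose three disjoint corridors. Two of them join $0$ and $x$ to the two open petals, and the third joins the dual petals, passing between $0$ and $x$. By RSW and FKG (or by prescribing boundedly many edges when $|x|$ is small), the required paths exist with probability at least $\pi_1(|x|)^2/C$. With (\ref{H}) this proves (\ref{q}).

For the first bound in (\ref{mix}), condition on $E_x(s)$ or on $E_y(s)$. In both cases $(\Pi_r)$, for $\max(|x|,|y|)<r\le s$, is a Markov chain, and the transition probabilities are the same. So the total variation distance $\delta(r)$ between the two laws of $\Pi_r$ is non-increasing. Suppose that $\delta(s)>\delta$, and let $r\ge\max(r_0,4|x|,4|y|)$ and $r'=4M^2r\le s$.

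Let $\mathcal F$ be the outward flower of $(2r,2Mr)$. Call a value of $\Pi_r$ {\it regular} if, given this value and the conditioning event, $\mathcal F$ is good with probability at least $1/2$. By (\ref{q}), (P2) and (\ref{tight}), $\mathcal F$ fails to be good with conditional probability at most $C\varepsilon$. Taking $\varepsilon$ small in terms of $\delta$, we find that the regular values have probability at least $1-\delta/2$ under both laws.

Fix a regular value of $\Pi_r$, a good $\mathcal F$, and the edges between $B(r)$ and $\mathcal F$, all consistent with the conditioning. The two distinguished parts are then attached to different open petals. Let $\mathcal G$ be the inward flower of $(4Mr,r')$. If $\mathcal G$ is good, RSW in four disjoint corridors joins the petals of $\mathcal F$ to the corresponding petals of $\mathcal G$, with probability at least some $a=a(\theta,M)>0$. When this happens, $\Pi_{r'}$ equals a function $\Pi(\mathcal G)$ of $\mathcal G$ alone. The conditioning event has probability at most $\PP_p\{A_4(r',s)\}$. So from every regular value, the transition law of the chain from $r$ to $r'$ dominates the same measure
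\[
\frac a2\ \frac{\EE[H(\mathcal G);\ \mathcal G\mbox{ good},\ \Pi(\mathcal G)\in\cdot\ ]}{\PP_p\{A_4(r',s)\}} .
\]
By (\ref{H}), its mass is at least some $a'=a'(\theta,M)>0$. The positive and negative parts of the difference of the two laws of $\Pi_r$ each give mass at least $\delta/2$ to regular values. Hence $\delta(r')\le\delta(r)-a'\delta/2$. This can be repeated at most $2/(a'\delta)$ times, which bounds $s/\max(|x|,|y|)$ in terms of $\delta$.

Finally, $q_p(x,s')/q_p(x,s)=\int g\,d\mu_{x,s}$ for a function $0\le g\lesssim\pi_4(s')/\pi_4(s)$ which does not depend on $x$. By (\ref{q}), the integral is of the same order as this upper bound. So the second bound in (\ref{mix}) follows from the first, after $M_\delta$ is increased. \epf

Put $\psi_p(x)=q_p(x,L)/q_p({\bf e},L)$ for $p<1/2$ and $|x|\le L/M_0$. Lemma \ref{Lmix} at $p=1/2$ shows that $\psi(x)$ exists. As $q_p(x,s)$ is continuous in $p$ for fixed $s$, the lemma also gives
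\begin{equation}\label{psi}
\psi_p(x)\asymp\psi(x)\asymp h(|x|),\qquad \lim_{p\uparrow1/2}\psi_p(x)=\psi(x).
\end{equation}

\subsection{Edges shorter than the correlation length. Proof of Theorem \ref{T2}.}\label{Sshort}

In this section $p\uparrow1/2$ along a sequence, and the kernels $J=J_p$ satisfy
\begin{equation}\label{short}
\max\{|x|:J(x)>0\}=o(L),\qquad \frac{\sum_xJ(x)\psi_p(x)}{1/2-p}\to b\in(0,\infty).
\end{equation}
Let $J^0$ be the kernel equal to $\tau=\frac14\sum_xJ(x)\psi_p(x)$ on the four neighbours of $0$, and to zero elsewhere. Then $\sum_x(J-J^0)(x)\psi_p(x)=0$. By (\ref{kes}) and (\ref{psi}), both $\lambda_L(J)$ and $\lambda_L(J^0)$ are bounded.

\begin{prop}\label{Peq}
Suppose that $\ell\le R$ and that $\ell/L$ and $R/L$ tend to positive constants. Let $\Lambda=Q^j$ with $j\le2$. Given $\omega$, the $J$-edges and the $J^0$-edges can be coupled so that the $J$-classes and the $J^0$-classes of $\Lambda$ coincide with probability tending to one.
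\end{prop}

\pf Clusters are taken in $Q^{j+1}$, and edges have both ends in $\Lambda$. The classes at one value of $\ell$ determine those at larger values. By (\ref{mono}) we may therefore assume that $\ell\le L$ and that $\lambda_\ell(J)$ and $\lambda_\ell(J^0)$ are below a small absolute constant. Put $\ell'=\theta\ell$, where $\theta$ is small and fixed.

{\it Step 1: small clusters can be ignored.} Suppose that a chain joins two $\ell$-large clusters and passes through a cluster which is not $\ell'$-large. Then $\omega$ is compatible with its set of edges, and in every listing some $\Delta_i$ is at most $2\ell'$. Multiply (\ref{arm}) by the intensities and by
\[
\theta^\eta\prod_i\big(1+\theta^{-\eta}{\bf 1}\{\Delta_i\le2\ell'\}\big)\ge1 .
\]
By (\ref{sum1}), (\ref{sum2}) and (P3), Lemma \ref{Lsum} applies with $N=|\Lambda|\ell^{-2}$ and $\gamma\lesssim\lambda_\ell(J)$. So such a chain of $J$-edges is present with probability at most $C\theta^\eta2^{N}$, where $N$ is bounded and does not depend on $\theta$. The same holds for $J^0$. It remains to couple, for fixed $\theta$, the edges which directly join two $\ell'$-large clusters.

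{\it Step 2: the intensities agree.} For distinct clusters let $J(K,K')$ be the sum of $J(u-v)$ over $u\in K\cap\Lambda$ and $v\in K'\cap\Lambda$. Put $\varphi(K)=\min\{1,({\rm diam}\,K/\ell'-1)_+\}$. We show that
\begin{equation}\label{L2}
\EE\sum_{\{K,K'\}}\varphi(K)\varphi(K')\big(J(K,K')-J^0(K,K')\big)^2\to0 .
\end{equation}
For edges $e=\{a,a+x\}$ and $e'=\{a',a'+x'\}$, let $W=\varphi(K)\varphi(K')$ if both edges join the same two distinct clusters $K$ and $K'$, and $W=0$ otherwise. The left side of (\ref{L2}) equals
\[
\frac14\sum_{a,x,a',x'}(J-J^0)(x)\,(J-J^0)(x')\ \EE W .
\]
Apply Lemmas \ref{Lcomp} and \ref{Larm} at scale $\ell'/2$, to two chains of one edge each. This gives
\begin{equation}\label{two}
\PP\{W\ne0\}\lesssim h(|x|)\,h(|x'|)\,\pi_4(\ell')\,\pi_4(\dist(e,e')\wedge\ell').
\end{equation}
Let $\rho=\kappa L$, where $\kappa$ is fixed and much smaller than $\ell'/L$. The constants in $O(\cdot)$ below do not depend on $\kappa$. By (\ref{sum1}), the sum of (\ref{two}) against $(J+J^0)(x)(J+J^0)(x')$ is $O(1)$. The terms with $|a-a'|\le3\rho$ contribute $O(\kappa^\eta)$ by (\ref{sum2}), and those with $a$ within distance $\rho$ of $\partial\Lambda$ contribute $O(\kappa)$. We discard both kinds.

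In the other terms, replace $\varphi(K)$ by $\varphi(K\setminus B(a,\rho))$, and likewise for $K'$. This lowers $W$ by at most $O(\kappa){\bf 1}\{W\ne0\}$, so the total error is $O(\kappa)$. The new $W$ vanishes unless the translates of $E_x(\rho)$ to $a$ and of $E_{x'}(\rho)$ to $a'$ both occur. Fix $a$, $a'$, $x'$ and the configuration outside $B(a,\rho)$. On the translate of $E_x(\rho)$ we then have $W=g(\Pi_\rho)$, where $0\le g\le1$ and $g$ does not depend on $x$. By (\ref{mix}) and (\ref{short}), uniformly in $g$ and in $x$ in the supports of the kernels,
\[
q_p(x,\rho)\int g\,d\mu_{x,\rho}=\psi_p(x)\,q_p({\bf e},\rho)\Big(\int g\,d\mu_{{\bf e},\rho}+o(1)\Big).
\]
When we sum against $(J-J^0)(x)$, the main terms cancel and leave $o(\tau\pi_4(\rho))$. This remainder vanishes unless $E_{x'}(\rho)$ occurs at $a'$. Taking expectations and summing over $x'$, $a$ and $a'$, we obtain $o(1)\,(|\Lambda|\tau\pi_4(\rho))^2=o(1)$. Letting $\kappa\to0$ proves (\ref{L2}).

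{\it Step 3: the coupling.} By RSW and BK, the number of $\ell'$-large clusters is tight. So (\ref{L2}) implies that the sum of $|J(K,K')-J^0(K,K')|$ over pairs of such clusters tends to zero in probability. Given $\omega$, the numbers of edges between these pairs are independent Poisson variables with means $J(K,K')$, or $J^0(K,K')$. Hence they can be made equal with probability tending to one. Finally let $\theta\to0$. \epf

\begin{prop}\label{Pthr}
Assume (\ref{short}). The following holds for $p$ close enough to $1/2$.

\noindent
i) If $b<8$ and $J''=J''_p$ are any kernels with $\lambda_L(J'')\to0$, then $G(p,J+J'')$ has no infinite component.

\noindent
ii) If $b>8$, then $G(p,J)$ has an infinite component.
\end{prop}

\pf The graph $G(p,J^0)$ is bond percolation $\omega'$ with parameter $p'=1-(1-p)e^{-\tau}$, and
\[
p'-1/2=\big(b/8-1+o(1)\big)(1/2-p).
\]
By (\ref{kes}) and (P3), the ratio $L(p')/L$ stays between two positive constants depending on $b$.

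$i)$ Here $p'<1/2$. If $Q$ is bad for $J^0$, then $Q^3$ contains an $\omega'$-open path of diameter at least $R/2$. By (P4) we can fix $A$ so that this has probability at most $\varepsilon_1/2$ for $R=AL$. Let $k=\lceil4/\eta\rceil$ and $\ell=\delta L$. By (\ref{mono}),
\[
k^2t^{1/k}\lambda_\ell(J)\lesssim(A/\delta)^{\eta/2}\,\delta^\eta\,\lambda_L(J).
\]
Fix $\delta$ so small that the left side is below $1/(2C_1)$ and $12k\ell\le R$. Then $t$ is bounded, so $t^{2k+1}\lambda_\ell(J'')\to0$. By Proposition \ref{Peq}, the probability that $Q$ is bad for $J$ is eventually at most $\varepsilon_1$. Now apply Proposition \ref{Psub} with $J'=J$.

$ii)$ Take $\ell=L/2$ and $R=AL$. Call a block $Q$ {\it good for $J$} if
\begin{itemize}
\item[(a)] some $J$-class of $Q$ contains two vertices of $Q$ at distance at least $R/4$, and
\item[(b)] at most one $J$-class of $Q^2$ contains two vertices of $Q^1$ at distance at least $R/4$.
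\end{itemize}
For adjacent good blocks, the classes in (a) lie in one component. Goodness is finitely dependent. So by \cite{LSS} and Proposition \ref{Peq}, it suffices to choose $A$ so that $Q$ is good for $J^0$ with probability close to one.

Divide $Q$ into $n^2$ squares of side $R/n\ge10L$. Call such a square {\it attached} if $\omega$ has a circuit around its centre $z$ in $B(z,2L)\setminus B(z,L)$, and $\omega'$ connects $B(z,L)$ to the boundary of the square. Since $p'>1/2$, by (P1), (P4) and FKG this has probability bounded below, independently of $A$ and $n$. Fix $n$ so large that, with probability close to one, two attached squares lie at least $R/4$ apart. Then take $A$ large. By (P4) and duality, with probability close to one all $\omega'$-open paths in $Q$ of diameter at least $R/(4n)$ are connected within $Q$, and the same is true for $Q^2$. The circuits belong to large clusters of $\omega$, so (a) and (b) hold. \epf

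We can now prove Theorem \ref{T2}. The statements about $\psi$ were proved in Section \ref{Smix}. Suppose that $\sigma_D=\sum_xD(x)\psi(x)<\infty$, and put $c=b\,(1/2-p)/\sigma_D$. Write $cD=J+J''$, where $J$ is the part with $|x|\le\sqrt L$. By (\ref{psi}) and dominated convergence, $J$ satisfies (\ref{short}). By (\ref{kes}) and (\ref{mono}),
\[
\lambda_L(J'')\lesssim\frac b{\sigma_D}\sum_{|x|>\sqrt L}D(x)\psi(x)\to0 .
\]
Proposition \ref{Pthr}, applied with $b<8$ and with $b>8$, gives (\ref{slope}). If $\sigma_D=\infty$, apply the finite case to truncations of $D$ and use monotonicity in the kernel. \epf

\subsection{Proof of Theorem \ref{T1} in the supercritical case.}\label{Ssup}

It remains to treat edges of length of order $L$ or more. Their mass may be spread thinly over many scales, so we first prove a lemma on mixtures of uniform kernels.

\begin{lem}\label{Lhier}
For every $0<\sigma\le1$ there are $i_0$ and $M$ with the following property. Let the sites of $Z^2$ be occupied independently with probability $\sigma$, and let edges $\{u,v\}$ appear independently with intensity
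\[
\sum_{i\ge i_0}m_i\,4^{-i}\,{\bf 1}\{|u-v|\le2^{i+1}\},\qquad m_i\ge0,\quad\sum_im_i\ge M .
\]
Then the graph on the occupied sites has an infinite component a.s.
\end{lem}

\pf Discard the levels with $m_i<i^{-2}$, which have total mass at most $2$. Go through the remaining levels in increasing order. At level $i$ put $n=4^i$, and add intensity $m/n$ to all pairs inside each dyadic square of side $2^i$, where $m$ grows continuously from $0$ to $m_i/2$. Let $X$ be the expected size of the component of a site, given that the site is occupied. It does not depend on the site.

Let $S_k$ be the sum of the $k$-th powers of the component sizes in one square of the current level. Then $\EE S_2=\sigma nX$. The BK inequality and the tree-graph bound of \cite{AN} give
\[
{\rm Var}\,S_2\le\EE S_4\le3\sigma nX^5 .
\]
(With site dilution, each line of the tree is oriented away from the root and does not use the occupation of its first site.) Components of sizes $v$ and $v'$ merge at rate $vv'/n$, which raises $S_2$ by $2vv'$. Hence $\frac d{dm}\EE S_2=\frac1n\EE(S_2^2-S_4)$. If $i_0$ is large, it follows that
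\[
\frac{dX}{dm}\ge\sigma X^2-\frac{3X^5}n\ge\frac\sigma2X^2\qquad\mbox{as long as }X\le n^{1/4}.
\]
Initially $X=1$. So if $M>2+4/\sigma$, then $X=n^{1/4}$ at some moment of some level $i$. We stop there.

With probability at least $1-12n^{-1/4}/\sigma$, independently for different squares, we have $S_2\ge\sigma n^{5/4}/2$. In that case the square contains, for some $v$ and $N$, a family of $N$ components with sizes in $[v,2v)$ and $Nv^2\ge\sigma n^{5/4}/(16i+8)$. An intensity $\beta=1/(2i^2n)$ is still unused on all pairs in the same square or in adjacent squares, and $\beta Nv^2\ge n^{1/5}$ for large $i_0$. After we add it, the family fails to be connected with probability at most $\sum_{j\ge1}n^je^{-jn^{1/5}/2}$. The families of two adjacent squares fail to be joined with probability at most $e^{-\beta NvN'v'}\le e^{-n^{1/5}}$. For large $i_0$ the squares therefore percolate. \epf

\begin{prop}\label{Plong}
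There is an absolute constant $C_2$ such that $G(p,J)$ has an infinite component whenever $J$ is non-increasing and, for some integer $1\le\ell\le L$,
\[
\ell^2\pi_1(\ell)^2\sum_{|x|>C_2\ell}J(x)\ge C_2 .
\]
For $\ell=1$ this holds for all $0\le p<1/2$.
\end{prop}

\pf Write $J(x)=f(\|x\|)$, and index the squares of side $\ell$ by $Z^2$. Call a square occupied if it contains an open connected set of at least $v=\ell^2\pi_1(\ell)/C$ vertices, and choose one such set as a macro-vertex. By (P5), squares are occupied independently with probability at least $\sigma=1/C$. The macro-vertices of squares $u\ne u'$ are joined with intensity at least $v^2f(3\ell|u-u'|)$.

Put $f_i=f(6\ell2^i)$ and $m_i=v^24^i(f_i-f_{i+1})$. By telescoping, the intensity in Lemma \ref{Lhier} is at most $v^2f(3\ell|u-u'|)$. Summation by parts gives
\[
\sum_{i\ge i_0}m_i\ge\frac34v^2\sum_{i\ge i_0}4^if_i\gtrsim\ell^2\pi_1(\ell)^2\sum_{|x|>6\ell2^{i_0}}J(x).
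\]
So Lemma \ref{Lhier} applies if $C_2$ is large. \epf

Suppose now that part $ii)$ of Theorem \ref{T1} is false. Then there is a sequence of pairs $(p,J)$, with $J$ non-increasing and $\lambda_L(J)\to\infty$, for which there is no infinite component.

If $L$ is bounded along a subsequence, then the total mass of $J$ tends to infinity along it. Proposition \ref{Plong} with $\ell=1$ shows that the mass outside $B(C_2)$ is bounded. Hence $J({\bf e})\to\infty$, and the nearest-neighbour edges alone percolate, a contradiction.

So $p\uparrow1/2$. For fixed $\delta>0$, apply Proposition \ref{Plong} with $\ell=\delta L/C_2$. Together with (\ref{mono}), it shows that the terms with $|x|>\delta L$ make a bounded contribution to $\lambda_L(J)$. Let $\delta\to0$ slowly enough. Then the restriction $\widetilde J$ of $J$ to $|x|\le\delta L$ still has $\lambda_L(\widetilde J)\to\infty$. By (\ref{kes}) and (\ref{psi}), $\sum_x\widetilde J(x)\psi_p(x)/(1/2-p)\to\infty$. Thus a multiple of $\widetilde J$ by a factor less than one satisfies (\ref{short}) with $b=9$. Proposition \ref{Pthr} gives an infinite component, again a contradiction. This proves part $ii)$, and (\ref{main}) follows from (\ref{kes}). \epf

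\subsection{Proof of Corollary \ref{C1}.}

View the triangular lattice as $Z^2$ with one family of diagonals. Clusters now consist of open sites, and we take ${\bf e}=(2,0)$. Relations (\ref{kes}) and (P1)--(P5) hold in this model. Sections \ref{Schain}--\ref{Smix} and Propositions \ref{Peq} and \ref{Plong} use only these facts and planar duality. So they remain valid for $1/4\le p<1/2$, with $x$ ranging over the non-neighbours of $0$. In Proposition \ref{Peq} we let $J^0$ equal $\tau$ on the vectors at graph distance two, with $\tau$ chosen so that $\sum_x(J-J^0)(x)\psi_p(x)=0$.

The one difference is that adding $J^0$ no longer amounts to raising $p$. Since we only consider $p$ near $1/2$, the argument of Section \ref{Ssup} needs just one more input: Proposition \ref{Pthr}~$ii)$ for some large absolute constant $b$.

Take $R=L$, $\ell=\delta L$ and $\Lambda=Q^2$. Call $Q$ good if it meets a large cluster and all large clusters which meet $Q^1$ lie in one class of $\Lambda$. Given $\omega$, this event is increasing in the added edges. An infinite path of good blocks gives an infinite component. Fix $\delta$ so small that $Q$ meets a large cluster with probability close to one.

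First, instead of adding edges, open each closed site in the interior of $\Lambda$ with probability $1-e^{-\tau/2}$. This gives a parameter $p'>1/2$, and $L(p')/L$ is as small as we wish if $b$ is large. By (P4), all large clusters which meet $Q^1$ then become connected, with probability close to one.

We compare this with adding $J^0$. Let $F$ be a minimal set of newly opened sites which connects two large clusters, and regard each site as an edge of length zero. A free annulus is crossed on the way to its centre from each of the two large clusters. By minimality these two crossings are not connected in the annulus, so $\omega$ is compatible with $F$. The proof of Lemma \ref{Larm} covers edges of length zero, with $h(0)=1$. As in Step 1 of Proposition \ref{Peq}, outside an event of probability $O(\theta^\eta)$ the sites of every such $F$ are more than $3\ell'$ apart. Each of them then joins two $\ell'$-large clusters directly. By Reimer's inequality, the expected number of new sites adjacent to three $\ell'$-large clusters tends to zero.

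Up to these errors, the connections are generated by independent Poisson links between pairs $K,K'$ of $\ell'$-large clusters. The mean for a pair is at most $\tau/2$ times the number of sites adjacent to both. This is at most $J^0(K,K')$, because two sites at distance two have at most two common neighbours. Hence $Q$ is good for $J^0$ with probability close to one. By Proposition \ref{Peq} the same holds for $J$, and \cite{LSS} gives an infinite component. This proves the first statement of the corollary.

Finally let $D(x)\propto\|x\|^{-2-\alpha}$. Up to constants depending on $\alpha$, the denominator in (\ref{main}) equals
\[
\sum_{r\le L}r^{-1-\alpha}h(r)+L^{-\alpha}h(L).
\]
Since $h(r)=r^{25/24+o(1)}$, this is of order one for $\alpha>25/24$, and equals $L^{25/24-\alpha+o(1)}$ otherwise. By (\ref{kes}) we have $L=(1/2-p)^{-4/3+o(1)}$, and $1+\frac43(\frac{25}{24}-\alpha)=\frac{43-24\alpha}{18}$. \epf

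\end{document}
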